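\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{fact*}{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mug}{{\boldsymbol\mu}}
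\newcommand{\e}{\varepsilon}
\newcommand{\B}{{\rm (B)}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\title[A uniform Bogomolov property]{A uniform Bogomolov property for $p$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Weil height from below on the fields cut out by $p$-adic Galois representations, uniformly in the representation. Apart from radicals, small points are controlled by the subfields with bounded different above $p$. It follows that the Bogomolov constant of the field of $p$-power torsion of an elliptic curve is bounded below in terms of $p$ and of the degree of the base field only. Using a recent height inequality of OpenAI, we also obtain the Bogomolov property for every finitely ramified representation which is semisimple or pure. This gives the $v$-adic half of a conjecture of Amoroso and Terracini. For residually irreducible forms with coefficients in a fixed $p$-adic field, the constant does not depend on the weight.
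\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height and let $\mug$ be the group of roots of unity. For a field $\LL\subseteq\Qbar$ we put
$$
b(\LL)=\inf\{h(\alpha)\ |\ \alpha\in\LL^\times\setminus\mug\}.
$$
In the terminology of Bombieri and Zannier \cite{BZ}, $\LL$ has the \textsl{Bogomolov property} \B{} if $b(\LL)>0$. This holds for $\Q^{\rm ab}$ \cite{AD}, and for the abelian extensions of a number field $\K$ one even has a bound depending only on $[\K:\Q]$ \cite{AZ}. Habegger \cite{Ha} proved \B{} for the torsion field of an elliptic curve over $\Q$.

A representation $\rho$ of $G_\K=\Gal(\Qbar/\K)$ is said to have \B{} when the fixed field $\K(\rho)$ of its kernel has it. Amoroso and Terracini introduced this language and proposed the following extension of Habegger's theorem.

\begin{conjecture}[\cite{AT}]\label{conj}
Let $f$ be a cuspidal eigenform and let $\rho_{f,v}$ be the representations attached to $f$ at the finite places $v$ of its Hecke field $\K_f$. Then
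\begin{itemize}
\item[a)] each $\rho_{f,v}$ has \B;
\item[b)] the product of all the $\rho_{f,v}$ has \B.
\end{itemize}
\end{conjecture}

They proved it when $a_p(f)=0$ at a suitable prime $p$. Further cases are in \cite{Pi,CPT}; see \cite{Te} for a survey. For a single $p$-adic representation, Conti and Terracini \cite{CT} obtained \B{} from Sen's theorem \cite{Sen} under three conditions: inertia is open in the decomposition group, its normal closure fills the layers of a Lie filtration, and there is a suitable central element. The same method describes the small points of some radical towers \cite{CDPT}. In another direction, a height inequality of OpenAI \cite{OAI} was used by Chen \cite{Ch} and by Jha and Thangadurai \cite{JT} to prove \B{} for fields of bounded root discriminant. The latter authors also treat composita of such fields with virtually nilpotent towers \cite[Theorem H]{JT}.

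Sen's theorem is an asymptotic statement about one infinite tower, so the bounds it gives depend on that tower. Our purpose is to remove the conditions on inertia and on the center, and at the same time to make the bounds uniform in the representation.

\begin{definition}
Let $S$ be a finite set of primes. For a number field $\E$, let $\delta_S(\E)$ be the largest valuation of the different of $\E/\Q$ at a place $w\mid p$ with $p\in S$, the valuation being normalized by $\nu_w(p)=1$. For an infinite extension we take the supremum over its number fields. If $\LL/\K$ is Galois and $C\geq\delta_S(\K)$, we put
$$
b_C(\LL)=\inf\big\{\min(1,b(\E))\ \big|\ \K\subseteq\E\subseteq\LL,\ \ \E/\K\text{ Galois},\ \ \delta_S(\E)\leq C\big\}.
$$
\end{definition}

A profinite group has \textsl{rank} $\leq r$ if each of its closed subgroups is topologically generated by $r$ elements. We fix $S$ and positive integers $d$, $r$, $\Delta$, and we consider fields $\K\subseteq\F\subseteq\LL$ as follows.

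\begin{assumption}\label{ass:main}~
\begin{itemize}
\item[$(A0)$] $[\K:\Q]\leq d$, and $\F/\K$, $\LL/\K$ are Galois, possibly infinite;
\item[$(A1)$] $\delta_S(\F)\leq\Delta$;
\item[$(A2)$] $\Gal(\LL/\F)$ is pronilpotent of rank $\leq r$.
\end{itemize}
\end{assumption}

For instance, $\LL$ may be cut out by any representation $G_\K\to\GL_n(\Z_p)$ or $G_\K\to\GL_n(\Z/p^m\Z)$, and $\F$ by its reduction modulo $2p$. Then $r=n^2$ and $\Delta$ depends only on $p$, $n$, $d$. Our main result is the following.

\begin{theorem}\label{teo:main}
There exist $B$, $C$, $c>0$, depending only on $S$, $d$, $r$, $\Delta$, with the following property. Under Assumption~\ref{ass:main}, every $\alpha\in\LL^\times$ with
$$
h(\alpha)<c\cdot b_C(\LL)
$$
has a power in a Galois subextension of $\LL/\K$ of degree at most $B$ over $\K$.
\end{theorem}

Here and below, powers have positive integer exponents. The exception for radicals is necessary, as $\Q(\mug_{p^\infty},2^{1/p^\infty})$ shows. Nothing is assumed on the ramification outside $S$, and this allows us to let the conductor vary.

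\begin{theorem}\label{teo:elliptic}
For every prime $p$ and every $d\geq1$ there exists $c(p,d)>0$ such that
$$
b\big(\K(\El[p^\infty])\big)\geq c(p,d)
$$
for all number fields $\K$ of degree $\leq d$ and all elliptic curves $\El/\K$.
\end{theorem}

For a finitely ramified extension, $b_C(\LL)$ is bounded below by the inequality of OpenAI. \textsl{The four statements which follow rely on it.} We take it, without reproving it, in the form given in \cite{JT} and recalled in Theorem~\ref{teo:OAI}; both \cite{OAI} and \cite{JT} are preprints. Theorems~\ref{teo:main} and~\ref{teo:elliptic} do not use it.

\begin{theorem}\label{teo:finram}
There exist $c>0$ and a finitely generated group $\Gamma\subseteq\Qbar^\times$, depending only on $S$, $d$, $r$, $\Delta$, with the following property. If Assumption~\ref{ass:main} holds and $\LL/\Q$ is unramified at the primes outside $S$, then every $\alpha\in\LL^\times$ with $h(\alpha)<c$ has a power in $\Gamma$.
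\end{theorem}

Thus a single group of finite rank contains the small points of all the $p$-adic representations of given dimension and ramification, whether they come from geometry or not.

We call a $p$-adic representation \textsl{pure} if, at some unramified place not above $p$, the eigenvalues of Frobenius are algebraic and all their complex conjugates have one and the same absolute value.

\begin{theorem}\label{teo:B}
For $p$ in a finite set of primes, let $\rho_p\colon G_\K\to\GL_n(\Z_p)$ be a finitely ramified representation which is pure or semisimple over $\Q_p$. Let $\F/\K$ be a Galois extension of bounded root discriminant. Then the compositum of $\F$ and of the fields $\K(\rho_p)$ has \B. In particular, Conjecture~\ref{conj}a) holds.
\end{theorem}

By Deligne's theorem \cite{De}, this applies to the $p$-adic \'etale cohomology of every smooth projective variety over a number field. For modular forms we can be more precise.

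\begin{theorem}\label{teo:weight}
Let $p$ be a prime and let $N,e\geq1$. There exists $c(p,N,e)>0$ such that
$$
b\big(\Q(\rho_{f,v})\big)\geq c(p,N,e)
$$
for all eigenforms $f$, of any weight and of level dividing a power of $Np$, and all $v\mid p$ such that $[\K_{f,v}:\Q_p]\leq e$ and the residual representation of $\rho_{f,v}$ is irreducible.
\end{theorem}

There are usually infinitely many such forms. For example, the $11$-adic Hida family \cite{Hi} through Ramanujan's cusp form provides one, with $N=e=1$, in each weight $k\equiv2\pmod{10}$, $k\geq12$.

Following \cite{ADZ}, a profinite group $G$ has \B{} if every Galois extension of a number field with group $G$ has \B. It is proved there that this holds when $G/Z(G)$ has finite exponent. We obtain groups of a different kind, such as the norm one group of a $p$-adic division algebra.

\begin{corollary}\label{cor:groups}
A compact $p$-adic Lie group whose Lie algebra contains no non-abelian subalgebra of dimension $2$ has \B.
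\end{corollary}

We do not prove Conjecture~\ref{conj}b). Our constants depend on $S$, and they tend to zero when the primes in $S$ grow.

\medskip
\noindent{\bf Plan of the paper.}~\par
Section~\ref{sect:prelim} fixes the notations and recalls some results on differents.

Section~\ref{sect:dio} contains the height arguments. The metric inequality is the one of \cite{AD,ADZ,Ha,AT}. The descent is new: instead of removing roots of unity with a central element, we use the fact that the relevant cohomology group has boundedly many generators.

In Section~\ref{sect:local} we prove a finite and uniform substitute for Sen's theorem. It produces an automorphism of order $p$ which is close to the identity. A powerful $p$-group has few elements of order $p$, so that no normal closure lemma is needed.

Section~\ref{sect:kummer} bounds the order of the radicals contained in the field cut out by a representation. The results stated above are proved in Section~\ref{sect:proofs}. The known facts on $p$-groups which we use are listed in Appendix~\ref{app}.

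\section{Notations and preliminary results}\label{sect:prelim}

We write $\E,\F,\K,\LL$ for subfields of $\Qbar$ and $E,F,K$ for finite extensions of $\Q_p$. Representations are continuous, $\e_p$ is the $p$-adic cyclotomic character, and $\mug_\LL=\mug\cap\LL$. A place $w\mid p$ of a number field $\E$ has weight $n_w=[\E_w:\Q_p]/[\E:\Q]$. All $p$-adic valuations $\nu$ are normalized by $\nu(p)=1$.

Let $E/F$ be a finite extension and let $\delta(E/F)$ be the valuation of its different. It is additive in towers, and by \cite[Ch.~III, \S6]{Se}
\begin{equation}\label{eq:hensel}
\delta(E/F)<1+\ord_p e(E/F).
\end{equation}
In particular $\delta_S(\E)\leq\delta_S(\F)+1+\max_{p\in S}\ord_p[\E:\F]$ for a finite Galois extension $\E/\F$.

Assume now that $E/F$ is Galois with group $D$. For $\sigma\in D$ we put
$$
\iota_E(\sigma)=\min_{x\in\calo_E}\nu(\sigma x-x).
$$
Then $\iota_E(\sigma^{-1}\tau)\geq\min(\iota_E(\sigma),\iota_E(\tau))$. By \cite[Ch.~IV, Propositions 3 and 4]{Se},
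\begin{equation}\label{eq:herbrand}
\delta(E/F)=\sum_{\sigma\neq1}\iota_E(\sigma),\qquad
\iota_{E'}(\bar\sigma)=\sum_{\sigma\mapsto\bar\sigma}\iota_E(\sigma)
\end{equation}
for a Galois subextension $E'/F$ and $1\neq\bar\sigma\in\Gal(E'/F)$. In terms of the ramification groups $D^t$ in the upper numbering, the first formula reads
\begin{equation}\label{eq:upper}
\delta(E/F)=\frac1{e(F/\Q_p)}\int_{-1}^\infty\Big(1-\frac1{|D^t|}\Big)\,dt.
\end{equation}

The following statement is deduced in \cite[Theorem 1.2]{JT} from \cite[Theorem 2.1]{OAI}; see also \cite{Ch}.

\begin{theorem}\label{teo:OAI}
Let $\E$ be a number field, let $x\in\E^\times\setminus\mug$ and let $k\geq1$ be an integer. Then
$$
2k\,h(x)+\sum_p\sum_{w\mid p}n_w\max\big(0,\delta(\E_w/\Q_p)-\ord_pk\big)\log p>0.215.
$$
\end{theorem}

If $\LL/\Q$ is unramified outside $S$, we may take $k=\prod_{p\in S}p^{\lceil C\rceil}$ and we get
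\begin{equation}\label{eq:bC}
b_C(\LL)\geq\frac1{10}\prod_{p\in S}p^{-\lceil C\rceil}.
\end{equation}
This is the only use that we make of Theorem~\ref{teo:OAI}.

\section{Diophantine results}\label{sect:dio}

We begin with the usual metric inequality, combined with the acceleration of \cite[Lemma 2.1]{ADZ}.

\begin{lemma}\label{lem:metric}
Let $p$ be a prime and let $\eta,\omega>0$. There exists $c(p,\eta,\omega)>0$ with the following property. Let $\sigma$ be an automorphism of a number field $\E$, and let $W$ be a set of places above $p$ with $\sum_{w\in W}n_w\geq\omega$. Assume that $\nu_w(\sigma x-x)\geq\eta$ for all $x\in\calo_\E$ and $w\in W$. Then $\sigma\beta/\beta\in\mug$ for every $\beta\in\E^\times$ with $h(\beta)<c(p,\eta,\omega)$.
\end{lemma}

\begin{proof}
If $x,y$ are integral and $\nu(x-y)\geq t$, then $\nu(x^p-y^p)\geq\min(pt,t+1)$. Hence there is $\lambda=\lambda(p,\eta,\omega)$ such that $\nu(x-y)\geq\eta$ implies $\nu(x^{p^\lambda}-y^{p^\lambda})\geq2/\omega$.

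Suppose that $\sigma\beta/\beta\notin\mug$ and put $\gamma=\beta^{p^\lambda}$, so that $\sigma\gamma\neq\gamma$. Each $w\in W$ is fixed by $\sigma$, and the hypothesis extends to the valuation ring of $w$. Applying it to $\beta$ or to $\beta^{-1}$, we find
$$
|\sigma\gamma-\gamma|_w\leq p^{-2/\omega}\max(1,|\gamma|_w)\max(1,|\sigma\gamma|_w).
$$
At the other places the same inequality holds with $p^{-2/\omega}$ replaced by $1$ if $w$ is finite, and by $2$ if $w$ is infinite. The product formula gives $0\leq-2\log p+\log2+2p^\lambda h(\beta)$. We can take $c=\log(p^2/2)/(2p^\lambda)$.
\end{proof}

For the descent we work at a finite level, under the following assumption. We shall see in Section~\ref{sect:local} that its second part follows from the first.

\begin{assumption}\label{ass:descent}
$\F\subseteq\LL$ are finite Galois extensions of $\K$, and $c_1>0$.
\begin{itemize}
\item[(i)] $\Gal(\LL/\F)=\prod_{p\in S}P_p$, where $P_p$ is a powerful $p$-group of rank $\leq r$.
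\item[(ii)] Let $\E/\K$ be Galois, with $\F\subseteq\E\subseteq\LL$ and $\delta_S(\E)\geq\delta_S(\F)+2$. Then there exists $\sigma\neq1$ in $\Gal(\E/\F)$ such that $\sigma\beta/\beta\in\mug$ for all $\beta\in\E^\times$ with $h(\beta)<c_1$.
\end{itemize}
\end{assumption}

\begin{proposition}\label{prop:machine}
There exist integers $t$, $B$, depending only on $S$ and $r$, with the following property. Suppose that Assumption~\ref{ass:descent} holds, and let $C\geq\delta_S(\F)+2+rt$. Then every $\alpha\in\LL^\times$ with
$$
2^{r+1}h(\alpha)<c_2:=\min\big(c_1,b_C(\LL)\big)
$$
has a power in a Galois subextension of $\LL/\K$ of degree $\leq B$ over $\K$.
\end{proposition}

\begin{proof}
We choose $t$ such that $2^{t-1}>q^r$ for all $q\in S$, and we put
$$
m=\prod_{q\in S}q^{r+1},\qquad B=m^{r^2}.
$$
Let $G=\Gal(\LL/\K)$ and $N=\Gal(\LL/\F)$. We write $\theta\cdot x$ for the action of $\theta\in\Z[G]$ on $x\in\LL^\times$. Thus $h((g-1)\cdot x)\leq2h(x)$ for $g\in G$. For $\beta\in\LL^\times$, let $V(\beta)$ be the $\Q[G]$-module generated by $\beta$ in $\LL^\times\otimes\Q$, and let $N(\beta)$ be the kernel of the action of $N$ on $V(\beta)$. It is a normal subgroup of $G$.

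Let $H\subseteq N$ be normal in $G$, and let $A_H$ be the group of all $x\in\LL^\times$ such that $\sigma x/x\in\mug$ for every $\sigma\in H$. The class of the cocycle $\sigma\mapsto\sigma x/x$ defines a $G$-equivariant homomorphism
$$
\partial_H\colon A_H\longrightarrow H^1(H,\mug_\LL),\qquad \ker\partial_H=\mug_\LL\,(\LL^H)^\times.
$$
The group $H$ has $r$ generators, a cocycle is determined by its values on them, and $\mug_\LL$ is cyclic. Hence every subgroup of $H^1(H,\mug_\LL)$ is generated by $r$ elements. It is also killed by $|H|$, so only primes in $S$ divide its order.

\medskip
\noindent\textsl{Step 1. If $h(\beta)<c_2$ and $\partial_{N(\beta)}\beta=0$, then $\beta\in\mug$.}

After multiplying $\beta$ by a root of unity, we may assume that it lies in $\E=\LL^{N(\beta)}$. Suppose that $\delta_S(\E)\geq\delta_S(\F)+2$. Then the automorphism $\sigma$ of Assumption~\ref{ass:descent}(ii) fixes every conjugate of $\beta$ modulo $\mug$. This is impossible, since $\Gal(\E/\F)$ acts faithfully on $V(\beta)$. Thus $\delta_S(\E)\leq C$, and $h(\beta)<b_C(\LL)$ forces $\beta\in\mug$.

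\medskip
\noindent\textsl{Step 2. For $p\in S$, the group $N/N(\alpha)$ has no element of order $p^t$.}

Suppose that $\tau\in N$ has order $p^t$ on $V(\alpha)$. For a suitable conjugate $\alpha'$ of $\alpha$, the number
$$
\beta=(\tau^{p^{t-1}}-1)\cdot\alpha'
$$
is not a root of unity. It is killed modulo $\mug$ by $\Phi_{p^t}(\tau)$, where $\Phi_{p^t}$ is the cyclotomic polynomial. Put $H=N(\beta)$ and $Y=\Z[\tau]\,\partial_H\beta$. Then $Y\simeq\Z[\zeta]/\mathfrak a$, where $\zeta$ has order $p^t$, the ideal $\mathfrak a$ is non-zero, and $\tau$ acts as $\zeta$.

A prime ideal dividing $\mathfrak a$ lies above some $q\in S$. Its residue field is a quotient of $Y/qY$, and so has at most $q^r<p^t$ elements. For $q\neq p$ the cardinality of this field is $\equiv1\pmod{p^t}$, which is absurd. Therefore $\mathfrak a=(1-\zeta)^a$ for some $a\geq0$. Now $Y/pY$ has dimension $\min(a,p^{t-1}(p-1))\leq r$, and $p^{t-1}>r$, so $a\leq r$.

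It follows that $\beta'=(\tau-1)^r\cdot\beta$ satisfies $\partial_H\beta'=0$. On the other hand, $\tau-1$ is invertible on $\Q[\tau]\beta\simeq\Q(\zeta)$. Hence $V(\beta')=V(\beta)$, so that $N(\beta')=H$ and $\beta'\notin\mug$. Since $h(\beta')\leq2^{r+1}h(\alpha)<c_2$, this contradicts Step 1.

\medskip
\noindent\textsl{Step 3. Conclusion.}

From now on $H=N(\alpha)$. The $p$-Sylow subgroup of $N/H$ is powerful. By Step 2 and $(G2)$ of Appendix~\ref{app}, its order is at most $p^{rt}$. Thus $\delta_S(\LL^H)\leq C$ by~\eqref{eq:hensel}, and therefore
\begin{equation}\label{eq:kernel}
x\in A_H,\quad\partial_Hx=0,\quad h(x)<c_2\quad\Longrightarrow\quad x\in\mug.
\end{equation}
Let $Y=\Z[G]\,\partial_H\alpha$, and let $G_1$ be the kernel of the action of $G$ on $Y/mY$. It is normal of index at most $m^{r^2}=B$. It is enough to show that $G_1$ acts trivially on $V(\alpha)$, since then it fixes a power of $\alpha$.

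Otherwise, some $\tau\in G_1$ has prime order $\ell$ on $V(\alpha)$. Then $\tau^\ell$ acts trivially on $Y$. Let $u$ be the endomorphism $\tau-1$ of $Y$. Since $uY\subseteq mY$ and $Y$ has $r$ generators, the Cayley--Hamilton theorem gives $u^r\in m\Z[u]$. The relation $(1+u)^\ell=1$ gives $\ell u\in u^2\Z[u]$, whence $\ell^ru\in u^{r+1}\Z[u]$. For the $q$-primary part $Y_q$ of $Y$ we deduce, whether $q=\ell$ or not,
$$
u^{r+1}Y_q\subseteq q^{r+1}uY_q\subseteq q\,\ell^r uY_q\subseteq q\,u^{r+1}Y_q.
$$
Hence $u^{r+1}Y=0$. By~\eqref{eq:kernel}, $(\tau-1)^{r+1}\cdot\alpha'\in\mug$ for every conjugate $\alpha'$ of $\alpha$. So $\tau$ is unipotent on $V(\alpha)$. It has finite order, and so it acts trivially. This is a contradiction.
\end{proof}

\section{The local extension at $w\mid p$}\label{sect:local}

As in Sen's paper \cite{Sen}, we apply local class field theory to the abelian sections of a $p$-group. Here the group is finite and its layers need not have the same size. The bound depends neither on the base field nor on the order of the group.

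\begin{proposition}\label{prop:sen}
Let $E/F$ be a finite Galois extension of $p$-adic fields. Assume that its group $D$ is a subgroup of a finite powerful $p$-group $P$ with $r$ generators. If $\delta(E/F)\geq1$, then $D$ contains an element $\sigma$ of order $p$ with
$$
\iota_E(\sigma)\geq(2p^r+1)^{-2r-2}.
$$
\end{proposition}

\begin{proof}
Let $P_j=P^{p^j}$ and let $m$ be the least integer with $P_m=1$. We put
$$
D_j=D\cap P_j,\qquad E_j=E^{D_j},\qquad e_j=e(E_j/\Q_p),\qquad\delta_j=\delta(E_{j+1}/E_j).
$$
By $(G2)$, the extension $E_{j+1}/E_j$ is elementary abelian of degree $\leq p^r$. If it is ramified, let $u_j$ be its largest break in the upper numbering, a positive integer by the Hasse--Arf theorem. Otherwise let $u_j=0$. Put $\kappa_j=u_j/e_j$. By~\eqref{eq:upper},
\begin{equation}\label{eq:kappa}
\kappa_j/2\leq\delta_j\leq2\kappa_j.
\end{equation}

Call an index $j\in\{0,\dots,m-2\}$ \textsl{regular} if $j\geq1$ and $|P_j/P_{j+1}|=|P_{j+1}/P_{j+2}|$. By $(G2)$, at most $r$ indices are not regular. If $j$ is regular, then $D_j/D_{j+2}$ is abelian, and the $p$-th power of an element of $D_j\setminus D_{j+1}$ does not lie in $D_{j+2}$.

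\begin{fact*}
If $j$ is regular, then $\kappa_{j+1}\geq\min\big((1+p^{-r})\kappa_j,\,1\big)$.
\end{fact*}

To prove this we may assume that $u=u_j\geq1$. Let $A=D_j/D_{j+2}$ and $A'=D_{j+1}/D_{j+2}$. The reciprocity map sends the units of level $u$ of $E_j$ onto $A^u$ \cite[Ch.~XV, \S2]{Se}. Hence there is a unit $x$ of level $u$ whose image does not lie in $A'$. The unit $x^p$ has level at least $u'=\min(pu,u+e_j)$, and its image in $A$ is not trivial. Thus $A^{u'}\neq1$. Moreover $A^{u'}\subseteq A'$, because $u'>u$.

Let $\psi$ be the Herbrand function of $E_{j+1}/E_j$, and let $e'\leq p^r$ be the ramification index of this extension. We have $A^{u'}\cap A'=(A')^{\psi(u')}$, so that $u_{j+1}\geq\psi(u')$. The slope of $\psi$ is at least $1$ on $[0,u]$ and equals $e'$ beyond $u$. Therefore
$$
\kappa_{j+1}\geq\frac{u+e'(u'-u)}{e'e_j}\geq p^{-r}\kappa_j+\min\big((p-1)\kappa_j,\,1\big),
$$
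which proves the Fact.

\medskip
Let $\iota=\max_{\sigma\neq1}\iota_E(\sigma)$ and put $x_j=\iota+\delta(E/E_j)$, so that $x_m=\iota$. We claim that
\begin{equation}\label{eq:top}
\delta_j\leq p^rx_{j+1}\qquad(0\leq j<m).
\end{equation}
Indeed, let $\bar\sigma\neq1$ be in $D_j/D_{j+1}$, and choose a lift $\sigma$ with $\iota_E(\sigma)$ maximal. For $\tau\in D_{j+1}$ we have $\iota_E(\tau)\geq\min(\iota_E(\sigma),\iota_E(\sigma\tau))=\iota_E(\sigma\tau)$. By~\eqref{eq:herbrand},
$$
\iota_{E_{j+1}}(\bar\sigma)\leq\iota_E(\sigma)+\sum_{1\neq\tau\in D_{j+1}}\iota_E(\tau)\leq x_{j+1}.
$$
Summing over $\bar\sigma$ gives~\eqref{eq:top}.

Put $Q=(2p^r+1)^2$ and suppose that $\iota<Q^{-r-1}$. We cut $\{0,\dots,m-1\}$ after each index which is not regular. This gives at most $r+1$ intervals. Let $[a,a']$ be one of them, and assume that $x_{a'+1}<Q^{-1}$. By~\eqref{eq:kappa} and~\eqref{eq:top},
$$
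\kappa_{a'}\leq2p^rx_{a'+1}<1.
$$
By the Fact and descending induction, $\kappa_j\leq(1+p^{-r})^{j-a'}\kappa_{a'}$ for $a\leq j\leq a'$. Hence
$$
x_a=x_{a'+1}+\sum_{j=a}^{a'}\delta_j\leq x_{a'+1}+2(1+p^r)\kappa_{a'}\leq Q\,x_{a'+1}.
$$
We go through the intervals from the last to the first. At each stage $x_{a'+1}\leq Q^r\iota<Q^{-1}$, as required. We end with $\delta(E/F)\leq x_0\leq Q^{r+1}\iota<1$, against the hypothesis.

Thus $\iota\geq Q^{-r-1}$. Since $\iota_E(\sigma^k)\geq\iota_E(\sigma)$, the maximum $\iota$ is attained at an element of order $p$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
If $[\K:\Q]\leq d$, part (i) of Assumption~\ref{ass:descent} implies part (ii), with a constant $c_1\leq1$ depending only on $S$, $r$, $d$.
\end{corollary}

\begin{proof}
Let $\E$ be as in (ii). There are $p\in S$ and $w\mid p$ with $\delta(\E_w/\F_w)\geq2$. Let $P$ be the $p$-Sylow subgroup of $\Gal(\E/\F)$. It is powerful with $r$ generators, and it is normal in $\Gal(\E/\K)$. Its fixed field $\E'$ has degree prime to $p$ over $\F$, so that $\delta(\E_w/\E'_w)\geq1$ by~\eqref{eq:hensel}. Proposition~\ref{prop:sen} gives $\sigma\in P$ of order $p$ such that
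$$
\nu_w(\sigma x-x)\geq(2p^r+1)^{-2r-2}\qquad\text{for all }x\in\calo_\E.
$$
The same inequality holds at every place in the orbit $W$ of $w$ under the centralizer of $\sigma$ in $\Gal(\E/\K)$. By $(G3)$, $\sigma$ has at most $p^r$ conjugates, so this centralizer has index $\leq p^r$. Hence $W$ has weight at least $1/(dp^r)$, and Lemma~\ref{lem:metric} applies.
\end{proof}

\section{The Kummer lemma}\label{sect:kummer}

For $p\in S$, let $\rho_p\colon G_\K\to\GL_n(\Z_p)$ be a representation, and let $\g_p\subseteq\M_n(\Q_p)$ be the Lie algebra of its image. We write $\rho=\prod_{p\in S}\rho_p$. For $g\in G_\K$ we put
$$
\chi_p(g)=\det\big(\e_p(g)-\Ad\rho_p(g)\ \big|\ \g_p\big)\in\Z_p,
$$
with $\chi_p=1$ if $\g_p=0$. A radical of large order forces $\chi_p$ to be small.

\begin{lemma}\label{lem:kummer}
Let $\F/\K$ be a Galois extension which contains $\mug_{2p}$ and the field cut out by $\rho_p$ modulo $2p$, for all $p\in S$. Let $\LL=\F\,\K(\rho)$, and let $\alpha\in\LL^\times$ have a power in a number field $\K_1$ with $\K\subseteq\K_1\subseteq\F$. Let $g_p\in G_{\K_1}$, for $p\in S$, satisfy $\chi_p(g_p)\neq0$. Then $\alpha^j\in\mug_\LL\F^\times$ for some integer $j$ with
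$$
1\leq j\leq c_3\prod_{p\in S}|\chi_p(g_p)|_p^{-2},
$$
where $c_3$ depends only on $S$ and $n$.
\end{lemma}

\begin{proof}
We have $H=\Gal(\LL/\F)=\prod_{p\in S}H_p$, where $\rho_p$ identifies $H_p$ with a closed subgroup of $1+2p\M_n(\Z_p)$. We take for $j$ the order of the class of the cocycle $z(\sigma)=\sigma\alpha/\alpha$ in $H^1(H,\mug_\LL)$.

Let $W_p$ be the $p$-primary part of $\mug_\LL$. Since $\mug_{2p}\subseteq\F$, the group $H$ acts on $W_p$ through a procyclic pro-$p$ group $Z_p$. Hence
$$
H^1(H,\mug_\LL)=\bigoplus_{p\in S}H^1(H_p,W_p).
$$
Moreover $H^1(Z_p,W_p)=0$. Indeed, suppose that $Z_p\neq1$ and let a generator act by $\gamma\in1+2p\Z_p$, with $i=\ord_p(\gamma-1)$. If $W_p$ is infinite, then $\gamma-1$ is surjective on it. If $|W_p|=p^a$, then $|Z_p|=p^{a-i}$, and the norm acts as $p^{a-i}$ times a unit, so its kernel is $(\gamma-1)W_p$.

Let $H_p^0$ be the kernel of the action of $H_p$ on $W_p$. By inflation and restriction, the $p$-component of $z$ restricts to a homomorphism $\varphi\colon H_p^0\to W_p$ whose image has order $p^{\ord_pj}$. Since $g_p$ fixes $\alpha$ modulo $\mug_\LL$, we have
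\begin{equation}\label{eq:equiv}
\varphi(g_p\sigma g_p^{-1})=\varphi(\sigma)^{\e_p(g_p)}\qquad(\sigma\in H_p^0).
\end{equation}

By $(G1)$ and $(G4)$, $H_p^0$ has a powerful characteristic subgroup $U$ of index $\leq p^s$, with $s=s(n^2)$. Write $|\varphi(U)|=p^m$, so that $\ord_pj\leq m+s$, and put $k=\lceil m/2\rceil$. The $\Z_p$-module $\Lambda=\log U\subseteq\g_p$ is stable under $\Ad\rho_p(g_p)$. By $(G4)$, $\varphi$ induces a homomorphism on
$$
U^{p^k}/U^{p^{2k}}\simeq p^k\Lambda/p^{2k}\Lambda
$$
whose image has order $p^{m-k}$. The characteristic polynomial of $\Ad\rho_p(g_p)$ on $\g_p$, evaluated at $\Ad\rho_p(g_p)$, kills $\Lambda$. By~\eqref{eq:equiv}, its value $\chi_p(g_p)$ at $\e_p(g_p)$ is therefore divisible by $p^{m-k}$. Hence $\ord_pj\leq2\ord_p\chi_p(g_p)+1+s$.
\end{proof}

\section{Proof of the main results}\label{sect:proofs}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
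Replace $\LL$ by the Galois closure $\LL_0$ of $\K(\alpha)/\K$, and $\F$ by $\F\cap\LL_0$. Assumption~\ref{ass:main} is preserved and $b_C$ does not decrease. So we may assume that $\LL/\K$ is finite.

For $p\in S$, choose by $(G1)$ a powerful characteristic subgroup $P_p$ of index $\leq p^{s(r)}$ in the $p$-Sylow subgroup of $\Gal(\LL/\F)$. The fixed field $\F'$ of $\prod_{p\in S}P_p$ is Galois over $\K$, and $\delta_S(\F')\leq\Delta+1+s(r)$ by~\eqref{eq:hensel}. By Corollary~\ref{cor:dichotomy}, the pair $\F'\subseteq\LL$ satisfies Assumption~\ref{ass:descent}. We apply Proposition~\ref{prop:machine} with $C=\Delta+3+s(r)+rt$, and we take $c=2^{-r-1}c_1$.
\end{proof}

Together with Lemma~\ref{lem:kummer}, this gives the following lower bound, which does not depend on Theorem~\ref{teo:OAI}.

\begin{proposition}\label{prop:rep}
There exist $C$, $c>0$ and an integer $M\geq1$, depending only on $S$, $d$, $n$, $\Delta$, with the following property. Let $[\K:\Q]\leq d$, and let $\F/\K$ be a Galois extension with $\delta_S(\F)\leq\Delta$ which contains $\mug_{2p}$ for all $p\in S$. Let $\rho$ be as in Section~\ref{sect:kummer} and put $\LL=\F\,\K(\rho)$. Then
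$$
b(\LL)\geq c\cdot b_C(\LL)\prod_{p\in S}D_p(\rho)^2,\qquad\text{where}\quad D_p(\rho)=\max_{g\in G_\K}|\chi_p(g^M)|_p.
$$
\end{proposition}

\begin{proof}
Let $\F'$ be the compositum of $\F$ and of the fields cut out by the $\rho_p$ modulo $2p$. Its degree over $\F$ is bounded, hence so is $\delta_S(\F')$. By $(G4)$, $\Gal(\LL/\F')$ is pronilpotent of rank $\leq n^2$. Let $B$, $C$, $c$ be given by Theorem~\ref{teo:main} for $\F'\subseteq\LL$, and put $M=B!$. We may assume that all the $D_p(\rho)$ are non-zero.

Let $\alpha\in\LL^\times\setminus\mug$. Since $D_p(\rho)\leq1$, there is nothing to prove if $h(\alpha)\geq c\,b_C(\LL)$. Otherwise $\alpha$ has a power in a Galois extension $\K_1\subseteq\LL$ of $\K$ of degree $\leq B$, and $g^M\in G_{\K_1}$ for all $g\in G_\K$. After enlarging $C$, we have $\delta_S(\F'\K_1)\leq C$. Lemma~\ref{lem:kummer}, applied to $\F'\K_1$, gives an integer $j\leq c_3\prod D_p(\rho)^{-2}$ such that $\alpha^j$ lies in $\F'\K_1$ up to a root of unity. Hence $j\,h(\alpha)\geq b_C(\LL)$.
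\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:elliptic}]
If $\El$ has complex multiplication, its torsion field lies in an abelian extension of a field of degree $\leq2d$, and the result is contained in \cite{AZ}. We assume that this is not the case. Let $\rho$ be the representation on the $p$-adic Tate module.

The image of $\rho$ is open by \cite{Se2}. Its index in $\GL_2(\Z_p)$ is bounded in terms of $p$ and $d$: this is \cite[Theorem 1.1]{CaT}, applied to an elliptic scheme over the $j$-line deprived of $0$ and $1728$, since a quadratic twist changes the index by a factor of at most $2$. Hence the image contains $\Omega=1+p^m\M_2(\Z_p)$, with $m=m(p,d)\geq2$.

We apply Proposition~\ref{prop:rep} with $S=\{p\}$ and $\F=\K(\mug_{2p})$, so that $\LL=\K(\El[p^\infty])$. If $\rho(g)$ is the scalar $1+p^m$, then $\e_p(g)=(1+p^m)^2$. Thus
$$
D_p(\rho)\geq|(1+p^m)^{2M}-1|_p^4.
$$
It remains to bound $b_C(\LL)$ from below. By Northcott's theorem, it is enough to bound the degree of a Galois subextension $\E/\K$ with $\delta_S(\E)\leq C$. Let $K$ be a completion of $\K$ above $p$, and let $u=2dC+1$. By~\eqref{eq:upper}, the ramification group $G_K^u$ acts trivially on $\E$. So $\E$ is fixed by the closed subgroup $J$ generated by the $\Omega$-conjugates of $\rho(G_K^u)$. We show that $J$ has bounded index in $\GL_2(\Z_p)$.

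Suppose that the index tends to infinity along a sequence of curves $\El_i$, with groups $J_i$. There are finitely many possibilities for $K$, and $G_K$ is topologically finitely generated. Passing to a subsequence, we may assume that $K$ is fixed and that the representations $\rho_i|_{G_K}$ converge to some $\rho_\infty$, of determinant $\e_p$.

The projective image of inertia under $\rho_\infty$ is infinite. Indeed, over $K$ a quadratic twist of $\El_i$ has an equation $y^2=x^3+a_ix+b_i$ with $(a_i,b_i)$ in a fixed compact subset of $K^2\setminus\{0\}$. We may assume that $(a_i,b_i)\to(a,b)$.
\begin{itemize}
\item[-] If $4a^3+27b^2\neq0$, Krasner's lemma shows that $\rho_\infty$ is projectively equivalent to the Tate module of the limit curve. This module is Hodge--Tate with two distinct weights.
\item[-] If $4a^3+27b^2=0$, then $j(\El_i)\to\infty$, so $\El_i$ is a quadratic twist of a Tate curve for large $i$. The quotient of the eigenvalues of $\rho_i(g)$, and hence of $\rho_\infty(g)$, is then $\e_p(g)^{\pm1}$.
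\end{itemize}

By \cite{Sen}, $\rho_\infty(G_K^u)$ is open in the image of inertia. Its Lie algebra is therefore contained neither in the scalars nor in $\mathfrak{sl}_2$, and it generates $\mathfrak{gl}_2$ as an ideal. So the $\Omega$-conjugates of $\rho_\infty(G_K^u)$ topologically generate an open subgroup. Choose finitely many words in these conjugates which topologically generate an open pro-$p$ subgroup $O$. The same words, formed with $\rho_i$, belong to $J_i$. For large $i$ they are congruent to the previous ones modulo the Frattini subgroup of $O$, which is open. Hence $J_i\supseteq O$ for large $i$, a contradiction.
\end{proof}

From here on we use~\eqref{eq:bC}.

\begin{proof}[Proof of Theorem~\ref{teo:finram}]
By Theorem~\ref{teo:main} and~\eqref{eq:bC}, if $h(\alpha)$ is small enough then $\alpha^j=a\in\K_1$ for some $j\geq1$ and some $\K_1\subseteq\LL$ of degree $\leq dB$ over $\Q$. By Hermite's theorem, all the fields of degree $\leq dB$ unramified outside $S$ lie in one number field. Let $\Gamma$ be its group of $S$-units.

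A prime $\mathfrak q$ of $\K_1$ not above $S$ is unramified in $\LL$, so $j$ divides $\ord_{\mathfrak q}a$. If $\ord_{\mathfrak q}a\neq0$, then $h(\alpha)=h(a)/j\geq(\log2)/(dB)$. We exclude this by decreasing $c$, and then $a\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:B}]
Let $R$ bound the root discriminants of the number fields in $\F$, and let $d=[\K:\Q]$. Since $\F/\K$ is Galois, the places above a given place of $\K$ have the same different. Hence $\F/\K$ is ramified only above primes $\leq R^{2d}$, and $\delta_S(\F)\leq d\log_2R$ for every $S$.

Let $S$ consist of the given primes and of all those which ramify in the compositum. We take $\rho_p$ trivial for the new primes, and we adjoin $\mug_{2p}$ to $\F$ for all $p\in S$. By Proposition~\ref{prop:rep} and~\eqref{eq:bC}, it is enough to check that $D_p(\rho)\neq0$.

If $\rho_p$ is pure, let $g$ be the corresponding Frobenius element. The eigenvalues of $\Ad\rho_p(g^M)$ have complex absolute value $1$, whereas $\e_p(g^M)$ is an integer $>1$. Thus $\chi_p(g^M)\neq0$.

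If $\rho_p$ is semisimple, the Lie algebra of the image of $\rho_p\oplus\e_p$ is reductive. The differential of $\e_p$ vanishes on its derived algebra, and so it does not vanish on its center. Exponentiating a small central element, we find $g$ such that $\Ad\rho_p(g)$ is trivial on $\g_p$ and $\e_p(g)$ has infinite order. Again $\chi_p(g^M)\neq0$.

Finally, $\rho_{f,v}$ is irreducible over $\K_{f,v}$ \cite{Ri}, hence semisimple as a representation over $\Q_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:weight}]
Let $S$ be the set of primes dividing $Np$, and let $K$ be the compositum of the extensions of $\Q_p$ of degree $\leq e$. For a subfield $K'$ of $K$ containing $\Q_p$, let $\mathcal R$ be the set of representations $\rho\colon G_\Q\to\GL_2(\calo_{K'})$ which are unramified outside $S$ and residually irreducible. There are finitely many $K'$, so it suffices to treat one of them. By Hermite's theorem $\mathcal R$ is finite modulo each power of $p$, and so it is compact.

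We view $\rho\in\mathcal R$ as a representation over $\Z_p$ of dimension $2[K':\Q_p]$, and we take the trivial representation at the other primes of $S$. By Proposition~\ref{prop:rep} and~\eqref{eq:bC}, we only need a positive lower bound for $D_p$ on $\mathcal R$. Since $\g_p$ is a stable subspace of $\M_2(K')$,
$$
D_p(\rho)\geq D'(\rho):=\max_{g\in G_\Q}\Big|\det{}_{\Q_p}\big(\e_p(g^M)-\Ad\rho(g^M)\ \big|\ \M_2(K')\big)\Big|_p.
$$
The function $D'$ is continuous on $\mathcal R$, so it is enough to show that it does not vanish.

Suppose that $D'(\rho)=0$. The $M$-th powers fill a neighbourhood of $1$ in the image of $\rho\oplus\e_p$. Hence $\e_p(g)$ is an eigenvalue of $\Ad\rho(g)$ for all $g$ in an open normal subgroup $G'$ of $G_\Q$. On $G'$, the representation on the matrices of trace zero has character $1+\e_p+\e_p^{-1}$: this is clear where $\e_p\neq1$, and it follows everywhere by continuity. This representation is semisimple, because $\rho$ is irreducible. So there is a unique line $K'X$ on which $G'$ acts by $\e_p$, and this line is stable under $G_\Q$. The matrix $X$ is conjugate to infinitely many of its multiples, and so it is nilpotent. Its kernel is a line stable under $\rho$, a contradiction.
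\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
A compact $p$-adic Lie group embeds in some $\GL_n(\Z_p)$ \cite[Ch.~7 and 8]{DDMS}. So the extension is of the form $\K(\rho_p)$. After enlarging $\K$, we may assume that $\rho_p\equiv1\pmod{2p}$.

Let $g\in G_\K$, and suppose that $\Ad\rho_p(g)Y=\lambda Y$ with $0\neq Y\in\g_p$ and $\lambda\in\Q_p$. Then $\lambda\equiv1\pmod{2p}$ and $[\log\rho_p(g),Y]=(\log\lambda)Y$. The hypothesis on $\g_p$ forces $\lambda=1$. In particular $D_p(\rho)\neq0$.

At a finite place $v\nmid p$ the representation is tame. The logarithm $Y$ of the image of a generator of tame inertia is multiplied by the norm of $v$ under the adjoint action of Frobenius. Hence $Y=0$, and $\rho_p$ is unramified at $v$. We conclude as in the proof of Theorem~\ref{teo:B}.
\end{proof}

\appendix
\section{On powerful $p$-groups}\label{app}

A finite $p$-group or a pro-$p$ group $P$ is \textsl{powerful} if $[P,P]\subseteq P^{2p}$, where $P^k$ is the closed subgroup generated by the $k$-th powers. Quotients of powerful groups are powerful. We have used the following known facts.

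\begin{itemize}
\item[$(G1)$] A finite $p$-group or a pro-$p$ group of rank $\leq r$ has a powerful characteristic subgroup of index at most $p^{s(r)}$, where $s(r)=r+r\lceil\log_2r\rceil$ \cite[Theorems 2.13 and 3.10]{DDMS}.

\item[$(G2)$] Let $P$ be a finite powerful $p$-group with $r$ generators, and put $P_j=P^{p^j}$ for $j\geq0$. Then $P_j/P_{j+1}$ is elementary abelian of order $\leq p^r$, and $x\mapsto x^p$ induces a surjective homomorphism $P_j/P_{j+1}\to P_{j+1}/P_{j+2}$. Moreover $[P_i,P_j]\subseteq P_{i+j+1}$ \cite[Proposition 1.16 and Theorem 2.7]{DDMS}.

\item[$(G3)$] In the same situation, the equation $x^p=1$ has exactly $[P:P^p]\leq p^r$ solutions in $P$ \cite{FA}.

\item[$(G4)$] The group $1+2p\M_n(\Z_p)$ is a torsion-free pro-$p$ group of rank $n^2$. A powerful closed subgroup $U$ of it is uniform, and $\Lambda=\log U$ is a $\Z_p$-module with $[\Lambda,\Lambda]\subseteq2p\Lambda$ and $\log U^{p^k}=p^k\Lambda$. By the Campbell--Hausdorff formula, the logarithm induces a group isomorphism $U^{p^k}/U^{p^{2k}}\simeq p^k\Lambda/p^{2k}\Lambda$ \cite[Ch.~4--7]{DDMS}.
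\end{itemize}

\begin{thebibliography}{99}

\bibitem{ADZ} F.~Amoroso, S.~David and U.~Zannier, On fields with Property (B), \textsl{Proc. Amer. Math. Soc.} 142 (2014), 1893--1910.

\bibitem{AD} F.~Amoroso and R.~Dvornicich, A lower bound for the height in abelian extensions, \textsl{J. Number Theory} 80 (2000), 260--272.

\bibitem{AT} F.~Amoroso and L.~Terracini, Bogomolov property and Galois representations, arXiv preprint, 2024.

\bibitem{AZ} F.~Amoroso and U.~Zannier, A uniform relative Dobrowolski's lower bound over abelian extensions, \textsl{Bull. Lond. Math. Soc.} 42 (2010), 489--498.

\bibitem{BZ} E.~Bombieri and U.~Zannier, A note on heights in certain infinite extensions of $\Q$, \textsl{Rend. Mat. Acc. Lincei} (9) 12 (2001), 5--14.

\bibitem{CaT} A.~Cadoret and A.~Tamagawa, A uniform open image theorem for $\ell$-adic representations, II, \textsl{Duke Math. J.} 162 (2013), 2301--2344.

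\bibitem{Ch} Chen, with OpenAI Codex, Lehmer bounds in composita of normal closures and the Bogomolov property, preprint, 15 December 2026 (as cited in \cite{JT}).

\bibitem{CDPT} A.~Conti, I.~Del Corso, A.~Plessis and L.~Terracini, Small points in radical extensions of number fields, arXiv:2607.29208.

\bibitem{CPT} A.~Conti, P.~Piras and L.~Terracini, The Bogomolov property for $p$-supercuspidal eigenforms, arXiv:2605.31403.

\bibitem{CT} A.~Conti and L.~Terracini, Bogomolov property for Galois representations with big local image, preprint, 2025.

\bibitem{De} P.~Deligne, La conjecture de Weil. I, \textsl{Publ. Math. IH\'ES} 43 (1974), 273--307.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \textsl{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FA} G.~A.~Fern\'andez-Alcober, Omega subgroups of powerful $p$-groups, \textsl{Israel J. Math.} 162 (2007), 75--79.

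\bibitem{Ha} P.~Habegger, Small height and infinite nonabelian extensions, \textsl{Duke Math. J.} 162 (2013), 2027--2076.

\bibitem{Hi} H.~Hida, Galois representations into $\GL_2(\Z_p[[X]])$ attached to ordinary cusp forms, \textsl{Invent. Math.} 85 (1986), 545--613.

\bibitem{JT} P.~K.~Jha and R.~Thangadurai, Heights in algebraic extensions of bounded root discriminant, arXiv:2612.33963.

\bibitem{OAI} OpenAI, Absolute spectral height inequalities on the projective line, preprint, 14 December 2026 (as cited in \cite{JT}).

\bibitem{Pi} P.~Piras, Bogomolov property for modular Galois representations with nontrivial nebentypus, arXiv:2603.13523.

\bibitem{Ri} K.~A.~Ribet, Galois representations attached to eigenforms with Nebentypus, in \textsl{Modular functions of one variable V}, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem{Sen} S.~Sen, Ramification in $p$-adic Lie extensions, \textsl{Invent. Math.} 17 (1972), 44--50.

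\bibitem{Se2} J.-P.~Serre, \textsl{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Se} J.-P.~Serre, \textsl{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{Te} L.~Terracini, The Bogomolov property through Galois representations, arXiv:2606.27203.

\end{thebibliography}
\end{document}
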